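# A Lie triple system theorem for naturally reductive spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cartan's theorem identifies the totally geodesic submanifolds of a symmetric space with Lie triple systems. We prove an analogue for all naturally reductive Riemannian homogeneous spaces. A complete totally geodesic submanifold with no symmetric de Rham factor is always an orbit, and its tangent space satisfies two bracket relations. Symmetric factors of non-constant curvature reduce to Cartan's theorem. For normal metrics with abelian isotropy, including all full flag manifolds, the description covers every totally geodesic submanifold. In general, round spheres are true exceptions: we find maximal totally geodesic spheres in Stiefel manifolds that are not orbits of any group of isometries.

## 1. Introduction

Let $M=G/H$ be a Riemannian homogeneous space, where $G$ is connected and acts almost effectively. Fix a reductive decomposition $\mathfrak g=\mathfrak h\oplus\mathfrak m$, identify $\mathfrak m=T_oM$, and put
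$$D_XY=\tfrac12[X,Y]_{\mathfrak m},\qquad F(X,Y)=[X,Y]_{\mathfrak h}\qquad (X,Y\in\mathfrak m).$$
We assume throughout that $M$ is *naturally reductive*, meaning that each $D_X$ is skew-symmetric. This includes all normal homogeneous spaces. The curvature tensor is
$$R(X,Y)=[D_X,D_Y]-2D_{D_XY}-\operatorname{ad}F(X,Y).\tag{1.1}$$

A subspace $\mathfrak s\subset\mathfrak m$ is *totally geodesic* if it is the tangent space of a totally geodesic submanifold. It is then the tangent space of a totally geodesic isometric immersion $f:\Sigma(\mathfrak s)\to M$, with $\Sigma(\mathfrak s)$ complete and simply connected [LR, §§3–4]. *Maximal* means maximal among proper totally geodesic subspaces. In de Rham decompositions, the Euclidean factor counts as a single symmetric factor.

**Definition.** A subspace $\mathfrak v\subset\mathfrak m$ is a *subsystem* if
$$[\mathfrak v,\mathfrak v]_{\mathfrak m}\subset\mathfrak v,\qquad [[\mathfrak v,\mathfrak v]_{\mathfrak h},\mathfrak v]\subset\mathfrak v .$$
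A subsystem $\mathfrak w$ is *symmetric* if $D_X$ is a derivation of $R|_{\mathfrak w}$ for every $X\in\mathfrak w$.

A subspace $\mathfrak s$ is *standard* if there are orthogonal subsystems $\mathfrak v,\mathfrak w$, with $[\mathfrak v,\mathfrak w]=0$ and $\mathfrak w$ symmetric, such that
$$\mathfrak s=\mathfrak v\oplus\mathfrak r,\qquad \mathfrak r\subset\mathfrak w,\qquad R(\mathfrak r,\mathfrak r)\mathfrak r\subset\mathfrak r .$$

Subsystems are exactly the spaces $\mathfrak g'\cap\mathfrak m$, where $\mathfrak g'$ is a subalgebra with $\mathfrak g'=(\mathfrak g'\cap\mathfrak h)\oplus(\mathfrak g'\cap\mathfrak m)$. For a symmetric pair they are the Lie triple systems.

### Previous results

Sagle [Sa] showed that a subsystem $\mathfrak v$ is tangent to a totally geodesic orbit of the subalgebra $\mathfrak v\oplus F(\mathfrak v,\mathfrak v)$. These orbits are the *$D$-invariant* totally geodesic submanifolds of Lorenzo-Naveiro and Rodríguez-Vázquez [LR].

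The known general criterion is Tojo's [To]: $\mathfrak s$ is totally geodesic if and only if $e^{-D_X}\mathfrak s$ is curvature invariant for all $X\in\mathfrak s$. It does not produce a subalgebra. Tsukada [Ts] proved that an irreducible naturally reductive space with a totally geodesic hypersurface has constant curvature.

Classifications in higher codimension have been obtained family by family:

- Hopf–Berger spheres, by Olmos and Rodríguez-Vázquez [ORV];
- Stiefel manifolds of 2-frames, by Gorodski, Kollross and Rodríguez-Vázquez [GKR];
- homogeneous nearly Kähler 6-manifolds [LR];
- the flag manifolds $F_{1,2}(\mathbb C^{n+2})$, by Ferreira [Fe].

Both [LR] and [Fe] point to the lack of an algebraic description like Cartan's. In the three spaces of non-constant curvature treated in [LR], all maximal examples turn out to be $D$-invariant, while two non-maximal surfaces are not.

### New results

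**Theorem A.** *Let $M$ be any naturally reductive space. Every standard subspace is totally geodesic. Conversely, let $\mathfrak s$ be totally geodesic and put $\Sigma=\Sigma(\mathfrak s)$.*

1. *$\Sigma$ is naturally reductive.*
2. *If $\Sigma$ has no symmetric de Rham factor, then $\mathfrak s$ is a subsystem. In particular, $f(\Sigma)$ is an orbit of a connected Lie subgroup of $G$.*
3. *If no de Rham factor of $\Sigma$ of dimension at least $2$ has constant curvature, then $\mathfrak s$ is standard. If $M$ is compact, it suffices that no factor is a round sphere.*

Parts 2 and 3 are the main results. Part 1 is a preliminary step; its counterpart for geodesic orbit spaces is in [BN].

**Corollary B.** *Suppose that the universal cover of $M$ has no symmetric de Rham factor, and let $\mathfrak s$ be maximal. Then $\mathfrak s$ is a subsystem, or $\Sigma(\mathfrak s)$ has a de Rham factor of constant curvature and dimension at least $2$.*

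**Theorem C.** *Let $G$ be compact, let the metric be normal, and let $\mathfrak h$ be abelian. Then a subspace is totally geodesic if and only if it is standard.*

*In particular, let $G/T$ be the full flag manifold of a compact simple group of rank at least $2$, with its normal metric. Its maximal totally geodesic subspaces are exactly its maximal proper subsystems.*

The exception for spheres cannot be removed in general.

**Theorem D.**

1. *Let $N\ge 8$ be divisible by $4$. The Stiefel manifold $V_4(\mathbb R^N)$, with the metric induced from $\mathbb R^{N\times4}$, is naturally reductive, irreducible and non-symmetric. It contains a maximal totally geodesic round sphere $S^{N-1}$ that is not an orbit of any group of isometries.*
2. *For each $n\ge4$ there is an irreducible, non-symmetric, normal homogeneous Stiefel manifold containing a totally geodesic round $S^n$ whose tangent space lies in no proper subsystem.*

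Like Cartan's theorem, Theorems A and C reduce the problem to Lie algebra and do not give lists. We do not classify the exceptional spheres; §7 explains why that problem contains Hurwitz's problem on sums of squares.

The proof has two main steps. We average the torsion of $M$ over the *intrinsic* isometry group of $\Sigma$ and show that its variance is an algebraic curvature tensor. For irreducible $\Sigma$, nonzero variance forces $\Sigma$ to be symmetric (§3). For irreducible symmetric $\Sigma$ of non-constant curvature, we extend the moment map to a homomorphism from a current algebra, which produces the subsystem $\mathfrak w$ (§4).

## 2. Preliminaries

We regard $D$ as an invariant tensor field. We use two standard facts [KN, Ch. X]. First, the geodesics through $o$ are $\exp(sX)o$ with $X\in\mathfrak m$, and the parallel fields along them are
$$\exp(sX)_*e^{-sD_X}Y .\tag{2.1}$$
Second, every invariant tensor field $S$ satisfies
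$$\nabla_XS=D_X\cdot S,\tag{2.2}$$
where $D_X$ acts as a derivation.

The orbit of a subsystem is naturally reductive, with the restricted tensors $D$ and $R$. By (2.2), a subsystem $\mathfrak w$ is symmetric exactly when $\Sigma(\mathfrak w)$ is a symmetric space.

Let $\mathfrak v,\mathfrak w$ be orthogonal commuting subsystems. They generate commuting subalgebras, so $\mathfrak v\oplus\mathfrak w$ is a subsystem. Its summands define invariant distributions on $\Sigma(\mathfrak v\oplus\mathfrak w)$, which are parallel by (2.2). Thus
$$\Sigma(\mathfrak v\oplus\mathfrak w)=\Sigma(\mathfrak v)\times\Sigma(\mathfrak w).\tag{2.3}$$
Cartan's theorem, applied in $\Sigma(\mathfrak w)$, now shows that standard subspaces are totally geodesic.

We may replace $\mathfrak g$ by the transitive ideal $\mathfrak m+[\mathfrak m,\mathfrak m]$. By Kostant's theorem [Ko; DZ, §1], $\mathfrak g$ then has a nondegenerate invariant symmetric bilinear form $q$ with $q(\mathfrak h,\mathfrak m)=0$ and $q|_{\mathfrak m}=\langle\,,\rangle$. The form may be indefinite.

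Define the moment map $\mu:TM\to\mathfrak g$ by $\mu(g_*X)=\operatorname{Ad}_gX$. For $p=go$, put $\mathfrak h_p=\operatorname{Ad}_g\mathfrak h$ and $\mathfrak m_p=\operatorname{Ad}_g\mathfrak m$. Formulas stated at $o$ hold at $p$ with this decomposition.

Let $Z^*$ be the Killing field induced by $Z\in\mathfrak g$. The definition of $\mu$ and (2.1) give
$$q(\mu X,Z)=\langle X,Z^*\rangle,\qquad (\nabla_X\mu)(Y)=[\mu X,\mu Y]-\mu(D_XY).\tag{2.4}$$
Hence, at $o$,
$$\langle\nabla_XZ^*,Y\rangle=q\bigl(Z,\,F(X,Y)+D_XY\bigr).\tag{2.5}$$

Fix a totally geodesic subspace $\mathfrak s$ and put $\Sigma=\Sigma(\mathfrak s)$. We suppress $f_*$. Let $Z^\Sigma$ be the tangential component of $Z^*$ along $\Sigma$. It is a Killing field of $\Sigma$, because $f$ is totally geodesic. These fields span every tangent space, so $\Sigma$ is homogeneous.

Let $\mathfrak g_{\mathfrak s}$ be the subalgebra generated by $\mu(T\Sigma)$.

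**Lemma 2.1.**

1. *For $u\in T_{f(x)}M$ there is a Killing field $\xi$ on $\Sigma$ with $\xi(x)=u^\top$ and $\langle\nabla_X\xi,Y\rangle=\langle D_XY,u\rangle$ for all $X,Y\in T_x\Sigma$.*
2. *If $X_i,Y_i\in T_x\Sigma$ and $\sum_i\langle\nabla_{X_i}Z^\Sigma,Y_i\rangle=0$ for all $Z\in\mathfrak g$, then $\sum_i[\mu X_i,\mu Y_i]=0$.*
3. *The algebra $\mathfrak g_{\mathfrak s}$ increases with $\mathfrak s$. If $\mathfrak s$ lies in a subsystem $\mathfrak v$, then $\mathfrak g_{\mathfrak s}\subset\mathfrak v\oplus F(\mathfrak v,\mathfrak v)$.*

*Proof.* For 1, take $\xi=(\mu u)^\Sigma$ and use (2.5).

For 2, take $f(x)$ as the origin. By (2.5), $\sum_i(F(X_i,Y_i)+D_{X_i}Y_i)=0$. The components in $\mathfrak h$ and $\mathfrak m$ vanish separately.

For 3, completeness and (2.1) give $\mu(T\Sigma)=\{e^{\operatorname{ad}X}e^{-D_X}Y:X,Y\in\mathfrak s\}$. ∎

**Lemma 2.2.** *Let $\Sigma=\prod_i\Sigma_i$ be the de Rham decomposition, with $\mathfrak s=\bigoplus_i\mathfrak s_i$. The algebras $\mathfrak g_i=\mathfrak g_{\mathfrak s_i}$ commute pairwise, are pairwise $q$-orthogonal, and span $\mathfrak g_{\mathfrak s}$.*

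*Proof.* Every Killing field of $\Sigma$ is a sum of Killing fields of the factors [KN, Ch. VI, Theorem 3.5]. By (2.4), the value of $\mu$ on a vector tangent to $\Sigma_i$ is therefore independent of the other coordinates. Let $V_i$ be the span of these values. It generates $\mathfrak g_i$, and $\sum_iV_i$ is the span of $\mu(T\Sigma)$.

Let $X\in T\Sigma_i$ and $Y\in T\Sigma_j$, with $i\ne j$. We may place them at a common point of $\Sigma$. There $\langle X,Y\rangle=0$ and $\langle\nabla_XZ^\Sigma,Y\rangle=0$ for all $Z$. Thus $q(V_i,V_j)=0$, and $[V_i,V_j]=0$ by Lemma 2.1(2).

It follows that $[\mathfrak g_i,\mathfrak g_j]=0$. Orthogonality follows from $\mathfrak g_i=V_i+[\mathfrak g_i,\mathfrak g_i]$ and the invariance of $q$. ∎

## 3. The variance of the torsion

Let $L$ be the full isometry group of $\Sigma$, and let $\mathfrak k_x\subset\mathfrak{so}(T_x\Sigma)$ be its isotropy algebra at $x$. We identify a skew endomorphism $A$ with the 2-form $\langle A\,\cdot\,,\cdot\rangle$.

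### 3.1. Averaging

Call a smooth tensor field $S$ on $\Sigma$ *admissible* if it is bounded and its $L$-translates span a finite-dimensional space. On that space $L$ preserves the supremum norm, so its image has compact closure. Integration over this closure defines an $L$-invariant mean $\overline S$, even when $L$ is noncompact.

The mean is linear, commutes with equivariant linear maps, and lies in the closed convex hull of $L\cdot S$. Since Haar measure has full support, it also has the following property:

> (∗) If a linear functional is nonnegative on $L\cdot S$ and vanishes on $\overline S$, then it vanishes on $S$.

Consider the tensors on $\Sigma$ given by
$$\tau(X,Y,Z)=\langle D_XY,Z\rangle,\qquad P(X,Y,Z,W)=\langle D_XY,D_ZW\rangle .$$
Here $D_XY$ need not be tangent to $\Sigma$. Both tensors are bounded.

The components of the $\mathfrak g$-valued 1-form $\mu|_{T\Sigma}$ are dual to Killing fields. We have
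$$\mu(D_XY)=[\mu X,\mu Y]-(\nabla_X\mu)(Y)$$
by (2.4), and inner products can be computed by $q$ after applying $\mu$. So $\tau$ and $P$ are constant linear combinations of tensor products of Killing 1-forms and their covariant derivatives. Hence both are admissible.

For a 4-tensor $S$, put
$$(bS)(X,Y,Z,W)=S(X,Y,Z,W)+S(X,Z,W,Y)+S(X,W,Y,Z).$$
Then
$$\nabla\tau=-bP,\qquad (\nabla_XP)(X,Y,X,Y)=0.\tag{3.1}$$
On $M$, the first identity is (2.2) written out for the 3-form $\tau$. The left side of the second equals $-2\langle D_X^2Y,D_XY\rangle=0$. Both identities restrict to $\Sigma$ because it is totally geodesic.

Define $\overline D$ on $\Sigma$ by $\langle\overline D_XY,Z\rangle=\overline\tau(X,Y,Z)$.

**Proposition 3.1.** *For every $X\in T_x\Sigma$ there is a Killing field with value $X$ and covariant derivative $\overline D_X$ at $x$. The space $\Sigma$ is naturally reductive under the identity component of $L$, with difference tensor $\overline D$.*

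*Proof.* The derivatives at $x$ of the Killing fields with value $X$ form an affine space over $\mathfrak k_x$. By Lemma 2.1(1), this space contains $\tau(X,\cdot,\cdot)$. This holds for all $x$ and $X$, so it also holds for every translate of $\tau$, and hence for $\overline\tau$.

The Killing fields with 1-jets $(X,\overline D_X)$ at $x$ form an isotropy-invariant complement $\mathfrak n$ to $\mathfrak k_x$. The vector field bracket of two of them has value $\overline D_YX-\overline D_XY=-2\overline D_XY$. The Lie algebra bracket has the opposite sign, so $[X,Y]_{\mathfrak n}=2\overline D_XY$. Since $\overline\tau$ is a 3-form, $\mathfrak n$ is naturally reductive. ∎

This proves Theorem A(1). In particular, (2.2) holds on $\Sigma$ with $\overline D$ in place of $D$. Also, (3.1) holds for the pair $(\overline\tau,P_0)$, where
$$P_0(X,Y,Z,W)=\langle\overline D_XY,\overline D_ZW\rangle .$$

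### 3.2. The variance is a curvature tensor

Put
$$\beta(X,Y)=D_XY-\overline D_XY,\qquad Q(X,Y,Z,W)=\langle\beta(X,Y),\beta(Z,W)\rangle .$$

**Lemma 3.2.** *The tensor $Q$ is admissible. At each point, $\overline Q=\sum_\alpha A_\alpha\otimes A_\alpha$ with $A_\alpha\in\mathfrak k_x$. Moreover,*
$$b\overline Q=0,\qquad \overline Q(X,\overline D_XY,X,Y)=0.\tag{3.2}$$

*Proof.* Expanding gives
$$Q(X,Y,Z,W)=(P+P_0)(X,Y,Z,W)-\tau(X,Y,\overline D_ZW)-\tau(Z,W,\overline D_XY).$$
Since $\overline D$ is $L$-invariant, $Q$ is admissible and $\overline Q=\overline P-P_0$.

Let $u\in T_{f(x)}M$. Lemma 2.1(1) and Proposition 3.1 give two Killing fields with value $u^\top$ at $x$. Their difference vanishes at $x$ and has derivative $\langle\beta(\cdot,\cdot),u\rangle$. So this 2-form lies in $\mathfrak k_x$. (The corresponding observation for two canonical connections on one manifold is the starting point of Olmos and Reggiani [OR].)

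Summing over an orthonormal basis of vectors $u$, we see that $Q_x$ is a positive semidefinite element of $S^2\mathfrak k_x$ for every $x$. This condition is closed, convex and $L$-invariant, so $\overline Q$ satisfies it too.

By (3.1), $b\overline P=-\nabla\overline\tau=bP_0$. Hence $b\overline Q=0$. Likewise $(\nabla_X\overline Q)(X,Y,X,Y)=0$. Applying (2.2) on $\Sigma$ turns this into the second identity in (3.2). ∎

The next lemma is an algebraic form of the classical fact that invariant 3-forms on symmetric spaces of compact type come from the group factors.

**Lemma 3.3.** *Let $E$ be a Euclidean space, and let $A_\alpha\in\mathfrak{so}(E)$ have zero common kernel and span $\mathfrak a$. Suppose that $S=\sum A_\alpha\otimes A_\alpha$ is $\mathfrak a$-invariant and $bS=0$. Then every $\mathfrak a$-equivariant linear map $\Theta:E\to\mathfrak{so}(E)$ takes values in $\mathfrak a$.*

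*Proof.* The space $\mathfrak a$ is the image of $S$, viewed as an operator on $\mathfrak{so}(E)$. By invariance of $S$, it is a subalgebra.

The positive definite operator $C=-\sum A_\alpha^2$ commutes with $\mathfrak a$. Let $E_i$ be its eigenspaces, with eigenvalues $c_i$. Write $A_\alpha=\sum_iA_{\alpha i}$ with $A_{\alpha i}\in\mathfrak{so}(E_i)$.

For $i\ne j$ we have $S(E_i,E_j,\cdot,\cdot)=0$. Then $bS=0$ gives $S(E_i,E_i,E_j,E_j)=0$. Hence $S=\sum_{\alpha,i}A_{\alpha i}\otimes A_{\alpha i}$, and each block satisfies the Bianchi identity. Replace the family $(A_\alpha)$ by $(c_i^{-1/2}A_{\alpha i})$. This preserves $\mathfrak a$ and the identity $bS=0$, and makes $C=I$.

For $\omega\in\mathfrak{so}(E)$, contracting $bS=0$ with $\omega$ gives
$$2\sum_\alpha A_\alpha\omega A_\alpha=\sum_\alpha\operatorname{tr}(A_\alpha\omega)A_\alpha .$$
So for $\omega\perp\mathfrak a$,
$$-\sum_\alpha[A_\alpha,[A_\alpha,\omega]]=C\omega+\omega C=2\omega .$$
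The component $\Theta^\perp$ of $\Theta$ in $\mathfrak a^\perp$ is equivariant. Taking $\omega=\Theta^\perp_X$ gives $2\Theta_X^\perp=\Theta^\perp_{CX}=\Theta_X^\perp$. Thus $\Theta^\perp=0$. ∎

**Proposition 3.4.** *If $\Sigma$ is irreducible and not symmetric, then $\beta=0$ and $\mathfrak s$ is a subsystem.*

*Proof.* Let $E_0=\bigcap_\alpha\ker A_\alpha$ be the nullity of $\overline Q$. It is an $L$-invariant distribution. We claim that it is parallel.

Polarizing (3.2) in $Y$ gives
$$\overline Q(X,\overline D_XY,X,Y')+\overline Q(X,\overline D_XY',X,Y)=0 .$$
Take $Y=\xi\in E_0$ and $Y'=\overline D_X\xi$. The second term vanishes, so $\sum_\alpha\langle A_\alpha X,\overline D_X\xi\rangle^2=0$. Thus
$$\langle A_\alpha X,\overline D_\xi X\rangle=0\quad\text{for all }X\text{ and }\alpha.$$
Since $A_\alpha\in\mathfrak k_x$, we have $[A_\alpha,\overline D_\xi]=\overline D_{A_\alpha\xi}=0$. So $A_\alpha\overline D_\xi$ is symmetric. Its quadratic form vanishes, and therefore $A_\alpha\overline D_\xi=0$. Hence $\overline D_X\xi=-\overline D_\xi X\in E_0$ for all $X$. Applying (2.2) to the orthogonal projection onto $E_0$ proves the claim.

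By irreducibility, $E_0=0$ or $E_0=T\Sigma$. Suppose $E_0=0$. Both $\overline Q$ and $\overline D$ are $\mathfrak k_x$-invariant, so Lemma 3.3 gives $\overline D_X\in\mathfrak k_x$ for all $X$. Then
$$\nabla_XR^\Sigma=\overline D_X\cdot R^\Sigma=0,$$
and $\Sigma$ is symmetric, contrary to assumption.

So $\overline Q=0$. Apply (∗) to the functionals $S\mapsto S_x(X,Y,X,Y)$. This gives $\beta=0$, and hence $D_{\mathfrak s}\mathfrak s\subset\mathfrak s$. Since $\mathfrak s$ is curvature invariant, (1.1) gives $[F(\mathfrak s,\mathfrak s),\mathfrak s]\subset\mathfrak s$. ∎

**Remark.** Apply Proposition 3.4 to the diagonal of $M\times M$, with two naturally reductive structures on the factors. This recovers the uniqueness of the canonical connection [OR] for irreducible non-symmetric $M$, without the skew-torsion holonomy theorem.

## 4. Symmetric factors

In this section $\Sigma$ is an irreducible symmetric space of dimension at least $2$. Let $\mathfrak l=\mathfrak k_x\oplus\mathfrak p_x$ be the Cartan decomposition of its isometry algebra at $x$. Let $q_\Sigma$ be the multiple of the Killing form that induces the metric.

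Regard $Z^\Sigma$ as an element of $\mathfrak l$, and define a linear map $\phi:\mathfrak l\to\mathfrak g$ by
$$q(\phi a,Z)=q_\Sigma(a,Z^\Sigma).$$
By (2.4), $\phi$ agrees with $\mu$ on $\mathfrak p_x=T_x\Sigma$ for every $x$. The spaces $\mathfrak p_x$ span $\mathfrak l$, so $\phi(\mathfrak l)$ generates $\mathfrak g_{\mathfrak s}$.

For $a,b\in\mathfrak p_x$, the vectors $e^{s\operatorname{ad}a}b$ form a parallel field along $\exp(sa)x$. Hence $(\nabla_a\mu)(b)=\phi[a,b]$. Comparing with (2.4) gives
$$[\phi a,\phi b]_{\mathfrak h_{f(x)}}=2\phi[a,b]-[\phi a,\phi b]\qquad(a,b\in\mathfrak p_x).\tag{4.1}$$

Write $t\mathfrak l[t]=\mathfrak l\otimes t\mathbb R[t]$. We say that $\phi$ *extends* if there is a Lie algebra homomorphism $\Phi:t\mathfrak l[t]\to\mathfrak g$ with $\Phi(ta)=\phi a$.

**Proposition 4.1.** *If $\phi$ extends, then there is a symmetric subsystem $\mathfrak w$ with $\mathfrak s\subset\mathfrak w\subset\mathfrak g_{\mathfrak s}$.*

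*Proof.* Put $\lambda=t-1$. Write $\mathfrak l_x^j=\mathfrak k_x$ for even $j$ and $\mathfrak l_x^j=\mathfrak p_x$ for odd $j$.

Let $g\in t\mathbb R[t]$, and suppose that $\Phi(g\,\mathfrak l_x^j)\subset\mathfrak m_{f(x)}$ for all $x$. Take $a\in\mathfrak p_x$ and $b\in\mathfrak l_x^j$. Since $f(\exp(sa)x)=\exp(s\phi a)f(x)$, we have
$$e^{-s\operatorname{ad}\phi a}\,\Phi\bigl(g\,e^{s\operatorname{ad}a}b\bigr)\in\mathfrak m_{f(x)} .$$
The derivative at $s=0$ is $-\Phi(\lambda g[a,b])$. As $[\mathfrak p_x,\mathfrak l_x^j]=\mathfrak l_x^{j+1}$, it follows that $\Phi(\lambda g\,\mathfrak l_x^{j+1})\subset\mathfrak m_{f(x)}$ for all $x$. The same implication holds with $\mathfrak h$ in place of $\mathfrak m$.

We know that $\Phi(t\mathfrak p_x)\subset\mathfrak m_{f(x)}$. Since $2t-t^2=1-\lambda^2$, formula (4.1) gives $\Phi((1-\lambda^2)\mathfrak k_x)\subset\mathfrak h_{f(x)}$.

At the base point, put
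$$\mathcal K=\bigoplus_{j\ge0}\lambda^j\mathfrak l^j,\qquad\mathcal P=\bigoplus_{j\ge0}\lambda^j\mathfrak l^{j+1}.$$
Then $\mathfrak l[t]=\mathcal K\oplus\mathcal P$ is a $\mathbb Z_2$-grading, with $\lambda\mathcal K\subset\mathcal P$ and $\lambda\mathcal P\subset\mathcal K$. By induction on $j$,
$$\Phi(t\mathcal P)\subset\mathfrak m,\qquad\Phi((1-\lambda^2)\mathcal K)\subset\mathfrak h .$$

Define $\Psi u=\Phi(tu)$ for $u\in\mathcal P$, and let $\mathfrak w=\Psi(\mathcal P)$. Then $\mathfrak s\subset\mathfrak w\subset\mathfrak g_{\mathfrak s}$. The identity $t^2=2t\lambda+(1-\lambda^2)$ splits $[\Psi u,\Psi v]$ into its two components:
$$D_{\Psi u}\Psi v=\Psi(\lambda[u,v]),\qquad F(\Psi u,\Psi v)=\Phi((1-\lambda^2)[u,v]).$$
Also
$$[F(\Psi u,\Psi v),\Psi w]=\Psi((1-\lambda^2)[[u,v],w]),$$
so $\mathfrak w$ is a subsystem. By (1.1),
$$R(\Psi u,\Psi v)\Psi w=\Psi\bigl((\lambda^2-2\lambda^2-(1-\lambda^2))[[u,v],w]\bigr)=-\Psi[[u,v],w].$$
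The operator $D_{\Psi u}$ is induced by the derivation $\operatorname{ad}(\lambda u)$. It is therefore a derivation of $R|_{\mathfrak w}$. ∎

For a Lie algebra $\mathfrak u$, let $\mathcal N(\mathfrak u)$ be the kernel of the bracket $\Lambda^2\mathfrak u\to\mathfrak u$. We use the following known result.

**Fact 4.2** (Garland–Lepowsky). *Let $\mathfrak u$ be a complex simple Lie algebra of rank at least $2$.*

1. *The Lie algebra $t\mathfrak u[t]$ is generated by $t\mathfrak u$, with $\mathcal N(\mathfrak u)$ as its space of defining relations.*
2. *Outside type $A$, the module $\mathcal N(\mathfrak u)$ is nontrivial and irreducible. In type $A$ it is the sum of two inequivalent, mutually dual irreducible modules.*

This is the degree-two case of [GL, Theorem 8.6]. That theorem gives one irreducible summand of $H_2(t\mathfrak u[t])$ for each affine Weyl group element $w=s_0s_i$ with $\alpha_i$ adjacent to $\alpha_0$. Its extreme weight is
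$$\rho-w\rho=2\alpha_0+\alpha_i=2\delta-(2\theta-\alpha_i),$$
where $\theta$ is the highest root. So $H_2$, which is the space of minimal relations, is concentrated in $t$-degree $2$, where it equals $\mathcal N(\mathfrak u)$. The affine node has one neighbour, except in type $A$, where it has two that are exchanged by duality.

**Proposition 4.3.** *If $\Sigma$ does not have constant curvature, then $\phi$ extends.*

*Proof.* The algebra $\mathfrak l_{\mathbb C}$ is simple or is the sum of two isomorphic simple ideals. These have rank at least $2$, since $\Sigma$ is not $S^2$, $S^3$ or one of their duals. In the second case,
$$\mathcal N(\mathfrak u\oplus\mathfrak u)=\mathcal N(\mathfrak u)\oplus\mathcal N(\mathfrak u)\oplus(\mathfrak u\otimes\mathfrak u),\tag{4.2}$$
and the last summand consists of the relations saying that the two ideals commute. So in both cases Fact 4.2(1) shows that $t\mathfrak l[t]$ has defining relations $\mathcal N(\mathfrak l)$. We must prove that the map $a\wedge b\mapsto[\phi a,\phi b]$ vanishes on $\mathcal N(\mathfrak l)$.

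Put $\mathcal N_x=\mathcal N(\mathfrak l)\cap\Lambda^2\mathfrak p_x$, and take $\sum a_i\wedge b_i\in\mathcal N_x$. For every Killing field $\xi$ of $\Sigma$, formula (2.5) on $\Sigma$ gives
$$\sum_i\langle\nabla_{a_i}\xi,b_i\rangle=q_\Sigma\Bigl(\xi,\sum_i[a_i,b_i]\Bigr)=0 .$$
By Lemma 2.1(2), $\sum[\phi a_i,\phi b_i]=0$. This holds for every $x$. It therefore suffices to show that $\mathcal N_x$ generates $\mathcal N(\mathfrak l)$ as an $\mathfrak l$-module.

This assertion depends only on the complexified symmetric pair, so by duality we may assume that $\mathfrak l$ is compact. Note that $\mathcal N_x\neq0$. Otherwise $\mathfrak k_x=\mathfrak{so}(\mathfrak p_x)$ by dimension, and the curvature would be constant.

If $\mathfrak l$ is simple, then $\mathcal N(\mathfrak l)$ is irreducible over $\mathbb R$ by Fact 4.2(2), and we are done.

Otherwise $\mathfrak l=\mathfrak u\oplus\mathfrak u$ with $\mathfrak u$ compact simple, and $\mathfrak p_x=\{(a,-a)\}$. The three summands of (4.2) are inequivalent irreducible real modules. Choose linearly independent commuting elements $a,b\in\mathfrak u$. Then $(a,-a)\wedge(b,-b)\in\mathcal N_x$ has a nonzero component in each summand, so it generates $\mathcal N(\mathfrak l)$. ∎

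## 5. Proofs of Theorem A and Corollary B

Let $\Sigma=\prod\Sigma_i$ and $\mathfrak s=\bigoplus\mathfrak s_i$ be as in Lemma 2.2. We look for subsystems $\widehat{\mathfrak s}_i$ with $\mathfrak s_i\subset\widehat{\mathfrak s}_i\subset\mathfrak g_i$.

- If $\Sigma_i$ is not symmetric, take $\widehat{\mathfrak s}_i=\mathfrak s_i$, by Proposition 3.4.
- If $\Sigma_i$ is symmetric of non-constant curvature, Propositions 4.1 and 4.3 give a symmetric $\widehat{\mathfrak s}_i$.
- If $\Sigma_i$ is a line, then $\mathfrak s_i$ is itself a symmetric subsystem.

When $M$ is compact, the fields $Z^{\Sigma_i}$ are bounded. Hyperbolic space has no nonzero bounded Killing field, so it cannot be a factor. On a Euclidean factor, bounded Killing fields are parallel. Lemma 2.1(2) then gives $[\mathfrak s_i,\mathfrak s_i]=0$, so $\mathfrak s_i$ is a symmetric subsystem.

Under the hypotheses of Theorem A(2) or A(3), we have thus found $\widehat{\mathfrak s}_i$ for every $i$. By Lemma 2.2, these subsystems are pairwise orthogonal and commute.

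Let $\mathfrak v$ be the sum of the $\mathfrak s_i$ over the non-symmetric factors. Let $\mathfrak w$ and $\mathfrak r$ be the sums of the $\widehat{\mathfrak s}_i$ and of the $\mathfrak s_i$, respectively, over the symmetric factors. By (2.3) and the discussion preceding it, $\mathfrak v$ is a subsystem and $\mathfrak w$ is a symmetric subsystem. The space $\mathfrak r$ is totally geodesic and hence curvature invariant.

So $\mathfrak s=\mathfrak v\oplus\mathfrak r$ is standard. If there is no symmetric factor, then $\mathfrak s=\mathfrak v$. This proves Theorem A. ∎

For Corollary B, it suffices to consider a maximal standard subspace $\mathfrak s=\mathfrak v\oplus\mathfrak r$. The subsystem $\mathfrak v\oplus\mathfrak w$ equals $\mathfrak s$ or $\mathfrak m$. In the second case, (2.3) and the hypothesis on $M$ force $\mathfrak w=0$. Then $\mathfrak s=\mathfrak m$, a contradiction. ∎

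## 6. Abelian isotropy: proof of Theorem C

Now $q$ is positive definite. Passing to a finite cover, we may assume that $H$ is a torus. By §5 and Proposition 4.1, it suffices to show that $\phi$ extends when $\Sigma$ is a round sphere $S^n$, $n\ge2$. Rescale so that its curvature is $1$.

Since $H$ is abelian, $F$ defines an invariant $\mathfrak h$-valued 2-form $\Omega$ on $M$. Up to sign, it is the curvature of the canonical connection on the torus bundle $G\to M$. Hence it is closed.

**Step 1: $f^*\Omega$ is parallel.** Take any point of $\Sigma$ as base point, and let $X,Y\in\mathfrak s$ be orthonormal. Put $y(s)=e^{-sD_X}Y$, and let $E$ be the span of these vectors. It is $D_X$-invariant.

By (2.1), $R(Z,X)X=Z$ for all $Z\in E$. Formula (1.1) therefore gives
$$|Z|^2=|D_XZ|^2+|F(X,Z)|^2\qquad(Z\in E).$$
So every eigenvalue $\nu^2$ of $-D_X^2|_E$ satisfies $\nu^2\le1$, and $F(X,\cdot)$ vanishes on the eigenspace with $\nu^2=1$. Thus $F(X,y(s))$ is a trigonometric sum with frequencies in $[0,1)$.

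This function is also the value of $f^*\Omega$ on two parallel fields along a great circle of $S^n$. It is therefore $2\pi$-periodic. Consequently
$$F(X,y(s))\ \text{is constant}.\tag{6.1}$$
Hence $(\nabla_Xf^*\Omega)(X,Y)=0$, which means that $\nabla f^*\Omega$ is totally skew. It is then a multiple of $d(f^*\Omega)=0$.

For the remaining steps, put $B(a,b)=2\phi[a,b]-[\phi a,\phi b]$ for $a,b\in\mathfrak l$.

**Step 2: $n\ge3$.** There is no nonzero parallel 2-form on $S^n$. By (4.1), $B$ vanishes on each $\Lambda^2\mathfrak p_x$.

Identify $\mathfrak l=\Lambda^2\mathbb R^{n+1}$, so that $\mathfrak p_x=x\wedge\mathbb R^{n+1}$. Then $B(x\wedge u,y\wedge v)$ is skew in $(x,u)$, in $(y,v)$ and in $(x,y)$. It is thus a 4-form, and so is symmetric under exchange of the two pairs. But $B$ is skew, so $B=0$.

Hence $\phi/2$ is a homomorphism, and $\Phi(g\,a)=\tfrac12g(2)\phi a$ is an extension.

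**Step 3: $n=2$.** Identify $\mathfrak l=(\mathbb R^3,\times)$, so that $\mathfrak p_x=x^\perp$. Define a linear map $\psi:\mathfrak l\to\mathfrak g$ by $\psi[a,b]=B(a,b)$.

For orthonormal $a,x$, formulas (4.1) and (6.1) give
$$\psi(e^{s\operatorname{ad}a}x)=e^{s\operatorname{ad}\phi a}\psi(x).$$
Differentiating, we see that the bilinear map $[\phi a,\psi b]-\psi[a,b]$ vanishes on orthogonal pairs. It therefore equals $\langle a,b\rangle Z_0$ for some $Z_0\in\mathfrak g$. Taking the trace and using the Jacobi identity,
$$3Z_0=\sum_i[\phi e_i,\psi e_i]=-\sum_{\rm cyclic}[\phi e_1,[\phi e_2,\phi e_3]]=0 .$$
Thus $[\phi a,\psi b]=\psi[a,b]$ for all $a,b$. The definition of $B$ now gives
$$[\psi[a,b],\psi c]=2\psi[[a,b],c]-\psi\bigl([a,[b,c]]-[b,[a,c]]\bigr)=\psi[[a,b],c].$$
So $\psi$ is a homomorphism.

The image of $\chi=\phi-\psi$ commutes with the image of $\psi$, and $[\chi a,\chi b]=2\chi[a,b]$. Therefore
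$$\Phi(g\,a)=g(1)\psi a+\tfrac12g(2)\chi a$$
is an extension of $\phi$. This proves the first assertion of Theorem C.

Finally, let $G$ be compact and simple. Lemma 2.2 with $\mathfrak s=\mathfrak m$ shows that any normal homogeneous space of $G$ is locally irreducible. The simply connected space $G/T$ has $b_2=\operatorname{rank}G$, whereas an irreducible compact symmetric space has $b_2\le1$. So in rank at least $2$ it is not symmetric, and the proof of Corollary B gives the second assertion. ∎

## 7. Exceptional spheres: proof of Theorem D

### 7.1. A maximal sphere that is not an orbit

Let
$$M=\{U\in\mathbb R^{N\times4}:U^{\mathsf T}U=I\},\qquad\langle X,Y\rangle=\operatorname{tr}X^{\mathsf T}Y .$$
This manifold is simply connected. The group $G=SO(N)\times SO(4)$ acts on it by $U\mapsto gUh^{-1}$. Set
$$q((a,b),(a',b'))=\tfrac12\operatorname{tr}a^{\mathsf T}a'-\operatorname{tr}b^{\mathsf T}b',$$
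$$\mu(X)=(XU^{\mathsf T}-UX^{\mathsf T},\ U^{\mathsf T}X)\qquad(X\in T_UM).$$
Substitution gives $q(\mu X,Z)=\langle X,Z^*\rangle$ and $(\mu X)^*(U)=X$. So $\mathfrak m=\mu(T_oM)$ is a $q$-orthogonal complement of $\mathfrak h$ on which $q$ is the metric. Hence $M$ is naturally reductive.

The first component of $\mu$ is injective on each tangent space. Indeed, if it vanishes, then $U^{\mathsf T}X$ is both symmetric and skew, and so $X=UX^{\mathsf T}U=0$.

The second fundamental form of $M$ in $\mathbb R^{N\times4}$ is
$$\alpha(X,Y)=-\tfrac12U(X^{\mathsf T}Y+Y^{\mathsf T}X).$$
Put $\mathcal V=\{UA:A\in\mathfrak{so}(4)\}$ and $\mathcal H=\{X:U^{\mathsf T}X=0\}$. For an orthonormal tangent basis $E_i$, we have $\sum E_i^{\mathsf T}E_i=(N-\frac52)I$ and
$$\sum_i|\alpha(X,E_i)|^2=|X_{\mathcal V}|^2+\tfrac52|X_{\mathcal H}|^2 .$$
By the Gauss equation, the Ricci eigenvalues are $N-\frac72$ on $\mathcal V$ and $N-5$ on $\mathcal H$. So $M$ is not Einstein, and every isometry preserves $\mathcal H$.

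Write $\mathbb R^N=\mathbb H^p\oplus\mathbb H^r$ with $p,r\ge1$, and put $\varepsilon=\operatorname{diag}(I,-I)$. Let $I_0,\dots,I_3$ be left multiplication by $1,i,j,k$. Put $J_0=I_0$ and $J_a=\varepsilon I_a$ for $a=1,2,3$. Define
$$U(x)=(J_0x,J_1x,J_2x,J_3x).$$
Then $U(x)^{\mathsf T}U(x)=|x|^2I$. So $\mathbb S=U(S^{N-1})\subset M$ is a great sphere of the sphere of radius $2$ containing $M$. It is therefore totally geodesic in $M$, with curvature $\frac14$. Choose $o\in\mathbb S$ and put $\mathfrak s=T_o\mathbb S$.

**The sphere is not an orbit.** A vector $U(v)$ lies in $\mathcal H$ at $U(x)$ exactly when $v\perp J_b^{\mathsf T}J_ax$ for all $a,b$. These vectors span the same space as $x$, $I_cx$ and $\varepsilon I_cx$ for $c=1,2,3$. That space has dimension $4$ if $x$ lies in one of the two summands, and dimension $7$ otherwise.

Thus $\dim(T\mathbb S\cap\mathcal H)$ is not constant, and no group of isometries of $M$ has $\mathbb S$ as an orbit.

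**No proper subsystem contains $\mathfrak s$.** By the formula for $\mu$, the projection of $\mathfrak g_{\mathfrak s}$ to $\mathfrak{so}(N)$ contains the image of the map
$$Z\longmapsto\sum_{a=0}^3J_aZJ_a^{-1}\qquad(Z\in\mathfrak{so}(N)).$$
On the off-diagonal matrices, those with $\varepsilon Z\varepsilon=-Z$, this map equals $2-4\Pi$. Here $\Pi=\frac14\sum_a\operatorname{Ad}I_a$ is a projection, so the map is invertible on these matrices.

The off-diagonal matrices generate $\mathfrak{so}(N)$. Hence $\mathfrak g_{\mathfrak s}$ projects onto $\mathfrak{so}(N)$. The intersection $\mathfrak g_{\mathfrak s}\cap\mathfrak{so}(N)$ is then an ideal of $\mathfrak{so}(N)$, and it is nonzero by dimension. So $\mathfrak g_{\mathfrak s}$ contains the transitive algebra $\mathfrak{so}(N)$. The claim follows from Lemma 2.1(3).

**The sphere is maximal.** Let $\mathfrak s'\supset\mathfrak s$ be totally geodesic. Apply Lemma 2.2 to $\Sigma(\mathfrak s')$ and project the algebras $\mathfrak g_i$ to $\mathfrak{so}(N)$. The projections are nonzero, commute pairwise, and span this simple algebra. So there is only one de Rham factor, and it is not flat.

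Taking $\mathfrak s'=\mathfrak m$ shows that $M$ is irreducible. As $M$ is not Einstein, it is not symmetric.

Now suppose $\mathfrak s'\ne\mathfrak m$. Then $\mathfrak s'$ is not a subsystem and lies in no symmetric subsystem. By Propositions 3.4, 4.1 and 4.3, $\Sigma(\mathfrak s')$ has constant curvature, which must be $\frac14$.

Let $Y\in\mathfrak s'$ be orthogonal to $\mathfrak s$. For $X\in\mathfrak s$ we have $X^{\mathsf T}X=\frac14|X|^2I$. The Gauss equation reads
$$\tfrac14|X|^2|Y|^2=\langle X^{\mathsf T}X,Y^{\mathsf T}Y\rangle-|\alpha(X,Y)|^2=\tfrac14|X|^2|Y|^2-|\alpha(X,Y)|^2 .$$
Thus $X^{\mathsf T}Y+Y^{\mathsf T}X=0$. This identity also holds for the matrix $X=o$, because $Y$ is tangent to $M$. So it holds for $X=U(v)$ with arbitrary $v\in\mathbb R^N$.

Its diagonal entries say that column $a$ of $Y$ is orthogonal to $J_av$ for every $v$. Hence $Y=0$ and $\mathfrak s'=\mathfrak s$. This proves Theorem D(1). ∎

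**Remark.** A linear map $U:\mathbb R^r\to\mathbb R^{N\times k}$ with $U(x)^{\mathsf T}U(x)=|x|^2I$ is the same as a sums-of-squares formula of size $[r,k,N]$. These maps give exactly the great spheres contained in $V_k(\mathbb R^N)$, all of which are totally geodesic for the induced metric. An explicit classification of the spheres excluded in Theorem A would therefore include Hurwitz's problem of determining the possible sizes [Sh].

### 7.2. Normal homogeneous examples

Let $n\ge4$ and $E=\mathbb R\oplus\Lambda^2\mathbb R^{n+1}$. Let $M$ be the Stiefel manifold of linear isometric embeddings $\mathbb R^{n+1}\to E$, with the normal metric of $G=SO(E)$. Define an embedding $U:S^n\to M$ by
$$U(x)y=\langle x,y\rangle+x\wedge y .$$

Identify $\Lambda^2\mathbb R^{n+1}=\mathfrak{so}(n+1)$ so that $(x\wedge v)x=v$ for orthonormal $x,v$. For $a\in\Lambda^2\mathbb R^{n+1}$, define $\sigma(a)\in\mathfrak{so}(E)$ by
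$$\sigma(a)(c+b)=\langle a,b\rangle-ca+[a,b]\qquad(c\in\mathbb R,\ b\in\Lambda^2\mathbb R^{n+1}).$$

Let $a=x\wedge v$ with $x,v$ orthonormal. Evaluating on $x$, on $v$ and on their orthogonal complement gives
$$U(\cos s\,x+\sin s\,v)=\exp(s\sigma(a))\,U(x).$$
The isotropy algebra at $U(x)$ is $\mathfrak{so}(\Lambda^2x^\perp)$. The element $\sigma(a)$ is orthogonal to it, because $\sigma(a)$ maps $\Lambda^2x^\perp$ into $x\wedge x^\perp$. The norm of $\sigma(a)$ is independent of $x,v$. So $U$ is a homothetic totally geodesic embedding, and $\mathfrak g_{\mathfrak s}$ is generated by the $\sigma(a)$.

Put $e_{ij}=e_i\wedge e_j$. For disjoint pairs $\{i,j\}$ and $\{k,l\}$, the commutator $[\sigma(e_{ij}),\sigma(e_{kl})]$ generates the rotations of the plane spanned by $e_{ij}$ and $e_{kl}$. The disjointness graph on pairs is connected when $n+1\ge5$, so these commutators generate $\mathfrak{so}(\Lambda^2\mathbb R^{n+1})$. Together with the $\sigma(a)$ they generate $\mathfrak{so}(E)$. By Lemma 2.1(3), no proper subsystem contains $\mathfrak s$.

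Finally, $M$ is irreducible because $\mathfrak g$ is simple. Let $\kappa$ be the Killing form and $E_i$ an orthonormal basis of $\mathfrak m$. Formula (1.1) gives
$$\operatorname{Ric}(X,X)=-\tfrac14\kappa(X,X)+\tfrac12\sum_i|F(X,E_i)|^2 .$$
The first term is a constant multiple of $|X|^2$. The second vanishes exactly when $[X,\mathfrak h]=0$. This holds for the vectors that rotate the frame within its span, but not for all vectors. So $M$ is not Einstein, and hence not symmetric. This proves Theorem D(2). ∎

## References

- **[BN]** V. N. Berestovskii, Yu. G. Nikonorov, *On δ-homogeneous Riemannian manifolds*, Differential Geom. Appl. 26 (2008), 514–535.
- **[DZ]** J. E. D'Atri, W. Ziller, *Naturally reductive metrics and Einstein metrics on compact Lie groups*, Mem. Amer. Math. Soc. 18 (1979), no. 215.
- **[Fe]** D. Velloso Ferreira, *Totally geodesic submanifolds of a complex flag*, arXiv:2608.17640.
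- **[GKR]** C. Gorodski, A. Kollross, A. Rodríguez-Vázquez, *Totally geodesic submanifolds and polar actions on Stiefel manifolds*, arXiv:2402.08585.
- **[GL]** H. Garland, J. Lepowsky, *Lie algebra homology and the Macdonald–Kac formulas*, Invent. Math. 34 (1976), 37–76.
- **[KN]** S. Kobayashi, K. Nomizu, *Foundations of Differential Geometry*, Vols. I and II, Interscience, 1963 and 1969.
- **[Ko]** B. Kostant, *On differential geometry and homogeneous spaces II*, Proc. Nat. Acad. Sci. USA 42 (1956), 354–357.
- **[LR]** J. M. Lorenzo-Naveiro, A. Rodríguez-Vázquez, *Totally geodesic submanifolds of the homogeneous nearly Kähler 6-manifolds and their $G_2$-cones*, arXiv:2411.11261.
- **[OR]** C. Olmos, S. Reggiani, *The skew-torsion holonomy theorem and naturally reductive spaces*, J. Reine Angew. Math. 664 (2012), 29–53; and *A note on the uniqueness of the canonical connection of a naturally reductive space*, arXiv:1210.8374.
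- **[ORV]** C. Olmos, A. Rodríguez-Vázquez, *Hopf fibrations and totally geodesic submanifolds*, arXiv:2302.11711.
- **[Sa]** A. A. Sagle, *A note on triple systems and totally geodesic submanifolds in a homogeneous space*, Nagoya Math. J. 32 (1968), 5–20.
- **[Sh]** D. B. Shapiro, *Compositions of Quadratic Forms*, de Gruyter, 2000.
- **[To]** K. Tojo, *Totally geodesic submanifolds of naturally reductive homogeneous spaces*, Tsukuba J. Math. 20 (1996), 181–190.
- **[Ts]** K. Tsukada, *Totally geodesic hypersurfaces of naturally reductive homogeneous spaces*, Osaka J. Math. 33 (1996), 697–707.
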